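\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Av}{\mathbb{E}_{\chi}}

\begin{document}
\title[On high derivatives of Dirichlet $L$-functions]{On the argument and the non-vanishing of high derivatives of completed Dirichlet $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the central derivatives $\Lambda^{(k)}(1/2,\chi)$ of completed Dirichlet $L$-functions as $\chi$ runs over the primitive characters to a large modulus. Such a derivative vanishes according to the argument of a single contour integral, and we prove that this argument is equidistributed with discrepancy $O(k^{-1/2})$. It follows that $\Lambda^{(k)}(1/2,\chi)\neq0$ for a proportion $1-O(k^{-1/2})$ of the characters. The proportion obtained by Michel and VanderKam tends to $2/3$ as $k\to\infty$.
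\end{abstract}

\maketitle
\setcounter{tocdepth}{3}
\tableofcontents

\section{Introduction}

The non-vanishing of a positive proportion of Dirichlet $L$-functions at the central point goes back to Balasubramanian and Murty \cite{BM}. Recall that to a primitive character $\chi$ modulo $q\ge3$ with $\chi(-1)=(-1)^{a}$, $a\in\{0,1\}$, one attaches the \textit{completed $L$-function}
\[
\Lambda(s,\chi)=\left(\frac{q}{\pi}\right)^{s/2}\Gamma\left(\frac{s+a}{2}\right)L(s,\chi).
\]
This function is entire, and it satisfies
\begin{equation}\label{eq:fe}
\Lambda(s,\chi)=\varepsilon_{\chi}\Lambda(1-s,\overline{\chi}),\qquad\varepsilon_{\chi}=\frac{\tau(\chi)}{i^{a}\sqrt{q}},
\end{equation}
where $\tau(\chi)$ is the Gauss sum and $|\varepsilon_\chi|=1$. Iwaniec and Sarnak \cite{IS} showed that $\Lambda(1/2,\chi)\ne0$ for at least $1/3-o(1)$ of the primitive characters. Later improvements include those of Bui \cite{Bui} and, for prime moduli, of Khan, Mili\'cevi\'c and Ngo \cite{KMN}.

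Results of this kind tend to improve under differentiation. Conrey \cite{Con} proved that a proportion $1-O(k^{-2})$ of the zeros of the $k$th derivative of Riemann's $\xi$-function lie on the critical line (see \cite{AF} for recent progress when $k=0,1$). Kowalski, Michel and VanderKam \cite{KMV} proved that the $k$th central derivative of the completed $L$-function is non-zero for a proportion $1-O(k^{-2})$ of those weight two newforms of large prime level whose sign permits it. For Dirichlet characters, however, the corresponding theorem of Michel and VanderKam \cite{MV} gives $\Lambda^{(k)}(1/2,\chi)\ne0$ only for a proportion $2/3-O(k^{-2})$. Bui and Milinovich \cite{BuiMil} drew attention to this shortfall, and obtained the proportion $1-O(k^{-2})$ for the derivatives $L^{(k)}(1/2,\chi)$ of the uncompleted function. Their result does not carry over to $\Lambda^{(k)}(1/2,\chi)$, which is a sum of two terms of exactly the same modulus. To our knowledge it has remained open whether the proportion for $\Lambda^{(k)}$ tends to $1$, or even exceeds $2/3$ for some $k$.

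We settle this question. For every modulus $q$, either parity, and every $1\le k\le(\log q)^{1/5}$, the proportion of primitive characters with $\Lambda^{(k)}(1/2,\chi)=0$ is at most $Ck^{-1/2}$, where $C$ is an absolute constant. The proof is unconditional.

Our plan is taken from the work of Cheon, Forg\'acs, Kim and Tran \cite{CFKT} on the Taylor coefficients of $Q(z)^{x}Q(-z)^{1-x}$. They use a reflection symmetry to write the Cauchy integral for a coefficient as the real or imaginary part of one integral, estimate that integral at its saddle point, and read off the zeros from its argument. In our setting the symmetry is \eqref{eq:fe}, and the resulting identity is the usual approximate functional equation, which also underlies \cite{MV}. The part of the continuous parameter in \cite{CFKT} is played by $\chi$. So we determine how the argument is distributed over the family, and we do not estimate mollified moments of $\Lambda^{(k)}$ itself. What makes the argument turn is the root number, whose equidistribution for prime moduli follows from Deligne's bound for hyper-Kloosterman sums (see Katz \cite{Katz}). Powers of the root number were inserted into averages of $L$-functions by Hough \cite{Hough} and in \cite{BFKMMS}. Recovering an $L$-function slightly to the right of the critical line from a mollifier is an idea of Selberg, which we use in the spirit of Radziwi\l\l{} and Soundararajan \cite{RS}.

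\subsection{Organization}
There are two parts. Part I collects the arithmetic input. Lemma \ref{lem:mean} bounds the mean square of a Dirichlet polynomial over the family, and Lemmas \ref{lem:gauss} and \ref{lem:root} show that powers of the root number do not correlate with the values of the character. We then introduce a random Euler product $F(w)$ and bound the moments of $F(w)/F(1)$ (Lemma \ref{lem:ratio}).

Part II opens with the main result (Theorem \ref{thm:main}). In Section \ref{sec:fold} we express $\Lambda^{(k)}(1/2,\chi)$ through one integral $I_k(\chi)$, and reduce the main result to the equidistribution of a point $u_k(\chi)$ on the unit circle (Lemma \ref{lem:fold} and Theorem \ref{thm:equi}). In Section \ref{sec:saddle} we normalize $I_k(\chi)$ at its saddle point, remove a tail (Lemma \ref{lem:tail}), and show that in the random model the normalized integral is close to $F(1)$ (Proposition \ref{prop:saddle}). We also construct very short Dirichlet polynomials $N$ and $M$ which imitate $F(1)$ and $1/F(1)$ in high moments (Proposition \ref{prop:short}). Section \ref{sec:arg} returns to characters (Lemma \ref{lem:transfer}) and shows that $u_k(\chi)$ is close to $(-1)^k\varepsilon_\chi M\overline{N}$ (Lemma \ref{lem:point}). About $\sqrt{k}$ moments of the latter can be computed, and the Erd\H{o}s--Tur\'an inequality then finishes the proof.

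\section{Part I - Arithmetic results concerning primitive characters}

Throughout we assume $q\not\equiv2\pmod4$, since otherwise there are no primitive characters. We fix $a\in\{0,1\}$, let $\X$ be the set of primitive characters modulo $q$ with $\chi(-1)=(-1)^a$, and write $\Av$ for the average over $\X$. A starred sum runs over all the $\varphi^{*}(q)$ primitive characters modulo $q$. Implied constants are absolute, and $o(1)$ refers to $q\to\infty$. We put $e(x)=e^{2\pi ix}$, and $\int_{(c)}$ denotes the integral up the vertical line with real part $c$. The number $\omega(q)$ of distinct prime factors of $q$ is at most $(1+o(1))\log q/\log\log q$.

\begin{lem}\label{lem:mean}
For large $q$ we have $|\X|=\varphi^{*}(q)/2+O(1)=q^{1-o(1)}$. Moreover, for all complex numbers $b_n$,
\[
\Av\Big|\sum_{n\le q^{3/4}}b_{n}\chi(n)\Big|^{2}\ll\sum_{\substack{n\le q^{3/4}\\(n,q)=1}}|b_{n}|^{2}.
\]
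\end{lem}

\begin{proof}
For $(mn,q)=1$ the orthogonality relations and M\"obius inversion give
\begin{equation}\label{eq:orth}
\sideset{}{^*}\sum_{\chi}\chi(m)\overline{\chi}(n)=\sum_{d\mid(q,m-n)}\varphi(d)\mu(q/d).
\end{equation}
Taking $m=n$ we get
\[
\varphi^{*}(q)=q\prod_{p\|q}\Big(1-\frac2p\Big)\prod_{p^{2}\mid q}\Big(1-\frac1p\Big)^{2}\ge4^{-\omega(q)}q=q^{1-o(1)}.
\]
Taking $m=-1$ and $n=1$ we get $|\sum^{*}\chi(-1)|\le2$. This proves the first claim.

For the second, assume that $b_n=0$ unless $(n,q)=1$, and enlarge the sum over $\X$ to all primitive characters. By \eqref{eq:orth} the diagonal terms contribute $\varphi^{*}(q)\sum|b_n|^2$. For given $m$ and $d$ there are at most $q^{3/4}/d$ integers $n\le q^{3/4}$ with $n\ne m$ and $n\equiv m\pmod d$. Since $2|b_mb_n|\le|b_m|^2+|b_n|^2$, the remaining terms contribute at most
\[
\sum_{d\mid q}d\cdot\frac{q^{3/4}}{d}\sum_m|b_{m}|^{2}=q^{3/4+o(1)}\sum_m|b_{m}|^{2}.
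\]
Dividing by $|\X|$ gives the result.
\end{proof}

We next consider powers of Gauss sums. For $j\ge1$ and $(b,q)=1$ set
\[
S_{j}(b;q)=\sideset{}{^*}\sum_{\chi}\left(\frac{\tau(\chi)}{\sqrt q}\right)^{j}\chi(b).
\]
We shall use Deligne's theorem \cite[Sommes trig., \S7]{Del} that for a prime $p$ and $p\nmid c$,
\begin{equation}\label{eq:deligne}
\Big|\sum_{\substack{x_{1},\dots,x_{j}\bmod p\\x_{1}\cdots x_{j}\equiv c}}e\Big(\frac{x_{1}+\dots+x_{j}}{p}\Big)\Big|\le jp^{(j-1)/2}.
\end{equation}
At higher prime powers a standard elementary argument is enough for our purposes.

\begin{lem}\label{lem:gauss}
For $j\ge1$ and $(b,q)=1$ we have $|S_{j}(b;q)|\le(2j)^{\omega(q)}q^{2/3}$.
\end{lem}

\begin{proof}
If $q=q_1q_2$ with $(q_1,q_2)=1$ and $\chi=\chi_1\chi_2$ correspondingly, then $\tau(\chi)=\chi_1(q_2)\chi_2(q_1)\tau(\chi_1)\tau(\chi_2)$. Hence
\[
S_j(b;q)=S_j(bq_2^{j};q_1)\,S_j(bq_1^{j};q_2),
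\]
and it suffices to treat $q=p^{\alpha}$.

Suppose first that $\alpha=1$. The sum of $\tau(\chi)^j\chi(b)$ over all characters modulo $p$ is $p-1$ times the sum in \eqref{eq:deligne}, with $bc\equiv1$. The principal character has Gauss sum $-1$. Thus
\[
|S_j(b;p)|\le p^{-j/2}\left((p-1)jp^{(j-1)/2}+1\right)\le2j\sqrt p.
\]

Now suppose that $\alpha\ge2$, and put $\beta=\lfloor\alpha/2\rfloor$. Since $2(\alpha-\beta)\ge\alpha$, each character $\chi$ modulo $p^{\alpha}$ determines a residue $c_\chi$ modulo $p^\beta$ by
\[
\chi(1+p^{\alpha-\beta}x)=e(c_{\chi}x/p^{\beta}).
\]
The character is primitive exactly when $p\nmid c_\chi$, and each residue arises from $\varphi(p^{\alpha})/p^{\beta}$ characters. In $\tau(\chi)=\sum_y\chi(y)e(y/p^\alpha)$ we replace $y$ by $y(1+p^{\alpha-\beta}x)$ and average over $x$ modulo $p^\beta$. This gives
\[
\tau(\chi)=\sum_{\substack{y\bmod p^{\alpha}\\y\equiv-c_{\chi}\ (\mathrm{mod}\ p^{\beta})}}\chi(y)e(y/p^{\alpha}).
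\]
If $\psi$ is a character modulo $p^\beta$, then $c_{\chi\psi}=c_\chi$ because $\alpha-\beta\ge\beta$. Consequently $\tau(\chi\psi)=\psi(-c_\chi)\tau(\chi)$ for primitive $\chi$. Replacing $\chi$ by $\chi\psi$ in $S_j(b;p^\alpha)$ and averaging over $\psi$, we see that the sum may be restricted to those $\chi$ for which
\[
(-c_{\chi})^{j}b\equiv1\pmod{p^{\beta}}.
\]
The group of units modulo $p^\beta$ is cyclic, or the product of $\{\pm1\}$ and a cyclic group. So this congruence allows at most $2j$ values of $c_\chi$. Therefore $|S_j(b;p^\alpha)|\le2jp^{\alpha-\beta}\le2jp^{2\alpha/3}$.
\end{proof}

\begin{lem}\label{lem:root}
If $q$ is large and $1\le j\le\frac12(\log q)^{1/10}$, then for all positive integers $m,n$,
\[
\Av\,\varepsilon_{\chi}^{j}\chi(m)\overline{\chi}(n)\ll q^{-1/5}.
\]
\end{lem}

\begin{proof}
We may assume $(mn,q)=1$. Let $bn\equiv m\pmod q$. The average equals
\[
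\frac{i^{-aj}}{2|\X|}\left(S_j(b;q)+(-1)^aS_j(-b;q)\right).
\]
Since $(2j)^{\omega(q)}\le q^{1/10+o(1)}$, Lemmas \ref{lem:mean} and \ref{lem:gauss} bound this by $q^{-7/30+o(1)}$.
\end{proof}

It is convenient to interpret the right side of Lemma \ref{lem:mean} probabilistically. Let $f(p)$, for primes $p\le q$ with $p\nmid q$, be independent random variables uniformly distributed on the unit circle. Put $f(p)=0$ for all other primes, and extend $f$ completely multiplicatively. We write $\|Z\|_\kappa=(\mathbb{E}|Z|^\kappa)^{1/\kappa}$. Given a Dirichlet polynomial $B(\chi)=\sum b_n\chi(n)$, we put $B(f)=\sum b_nf(n)$. Both evaluations respect products of Dirichlet polynomials. Lemma \ref{lem:mean} says that
\begin{equation}\label{eq:transfer}
\Av|B(\chi)|^{2}\ll\|B(f)\|_{2}^{2}\qquad\text{if }b_n=0\text{ for }n>q^{3/4}.
\end{equation}
For a parameter $0<r\le1$ define
\begin{equation}\label{eq:F}
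F(w)=\prod_{p}\left(1-\frac{f(p)}{p^{1/2+rw}}\right)^{-1}=\sum_{n\ge1}\frac{f(n)}{n^{1/2+rw}}\qquad(\Re w\ge0).
\end{equation}
The product is finite. Hence the series converges absolutely, and both $F$ and $1/F$ are holomorphic and bounded in this half-plane. The following bound for their ratios does not depend on $q$ or $r$.

\begin{lem}\label{lem:ratio}
There is an absolute integer constant $C_0\ge1$ such that for $\kappa\ge1$ and $\Re w\ge1/2$,
\[
\left\|\left(\frac{F(w)}{F(1)}\right)^{\pm1}\right\|_{\kappa}\le\left(1+|w-1|^{2}\right)^{C_{0}\kappa}.
\]
\end{lem}

\begin{proof}
Let $x_p=p^{-1/2-rw}$ and $y_p=p^{-1/2-r}$. Both have modulus less than $2^{-1/2}$. We have $\log|F(w)/F(1)|=\sum_pZ_p$, where the variables
\[
Z_{p}=\log|1-f(p)y_{p}|-\log|1-f(p)x_{p}|
\]
are independent, have mean zero, and satisfy $|Z_p|\le4|x_p-y_p|$. Hoeffding's lemma \cite{Hoe} states that $\mathbb{E}e^{tZ}\le e^{t^2b^2/2}$ for real $t$ if $Z$ has mean zero and $|Z|\le b$. The norm in the statement is therefore at most $e^{8\kappa S}$, where $S=\sum_p|x_p-y_p|^2$. With $\delta=|w-1|$, it remains to prove that $S\ll\log(1+\delta^2)$.

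The segment from $1$ to $w$ lies in the half-plane of real part at least $1/2$. Hence $|p^{-rw}-p^{-r}|\le p^{-r/2}\min(2,\delta r\log p)$, and
\[
S\le\sum_{p}\frac{\log p}{p}\,\phi(\log p),\qquad\phi(u)=e^{-ru}\min\left(\frac4u,\ \delta^{2}r^{2}u\right).
\]
By Mertens' estimate, $\sum_{\log p\le u}(\log p)/p\ll u$ for all $u>0$. Partial summation then gives $S\ll\int_0^\infty\phi_1(u)\,du$ for every non-increasing majorant $\phi_1$ of $\phi$. The majorant $\delta^2re^{-ru/2}$ gives $S\ll\delta^2$. The majorant $e^{-ru}\min(4/u,2\delta r)$ gives
\[
S\ll\int_0^\infty e^{-v}\min(4/v,2\delta)\,dv\ll\log(2+\delta).
\]
We use the first bound for $\delta\le1$ and the second for $\delta>1$.
\end{proof}

\section{Part II - The central values of the derivatives}

We can now state and prove our main result.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that for every $q\ge3$, each $a\in\{0,1\}$ and every integer $1\le k\le(\log q)^{1/5}$,
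\[
\#\left\{\chi\in\X:\Lambda^{(k)}(1/2,\chi)=0\right\}\le\frac{C}{\sqrt k}\,|\X|.
\]
In particular,
\[
\lim_{k\to\infty}\ \liminf_{\substack{q\to\infty\\q\not\equiv2\ (\mathrm{mod}\ 4)}}\frac{\#\{\chi\in\X:\Lambda^{(k)}(1/2,\chi)\neq0\}}{|\X|}=1,
\]
and $\Lambda^{(k)}(1/2,\chi)\ne0$ for almost all $\chi\in\X$ whenever $k=k(q)$ tends to infinity within the above range.
\end{thm}

\begin{rem}
We have not computed $C$, so the theorem improves on \cite{MV} only once $k$ exceeds an absolute constant. One expects the exceptional proportion to tend to zero with $k$ fixed, and we do not prove this.
\end{rem}

\subsection{Folding the path of integration}\label{sec:fold}

The function $\Lambda(s,\chi)$ decays exponentially in vertical strips, so we may define
\[
I_{k}(\chi)=\frac{1}{2\pi i}\int_{(2)}\Lambda(1/2+z,\chi)\frac{dz}{z^{k+1}}.
\]

\begin{lem}\label{lem:fold}
For every $\chi\in\X$,
\[
\frac{\Lambda^{(k)}(1/2,\chi)}{k!}=I_{k}(\chi)+(-1)^{k}\varepsilon_{\chi}\overline{I_{k}(\chi)}.
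\]
\end{lem}

\begin{proof}
By Cauchy's formula the left side is $I_k(\chi)$ minus the same integral taken over $\Re z=-2$. In the second integral we substitute $z\mapsto-z$ and use \eqref{eq:fe}. It becomes $(-1)^{k+1}\varepsilon_\chi I_k(\overline\chi)$. Finally, $\Lambda(\overline s,\overline\chi)=\overline{\Lambda(s,\chi)}$ shows that $I_k(\overline\chi)=\overline{I_k(\chi)}$.
\end{proof}

Define a point on the unit circle by
\begin{equation}\label{eq:u}
u_{k}(\chi)=(-1)^{k}\varepsilon_{\chi}\frac{\overline{I_{k}(\chi)}}{I_{k}(\chi)}\quad\text{if }I_k(\chi)\ne0,\qquad u_k(\chi)=-1\quad\text{if }I_k(\chi)=0.
\end{equation}
By Lemma \ref{lem:fold}, $\Lambda^{(k)}(1/2,\chi)=0$ if and only if $u_k(\chi)=-1$. Theorem \ref{thm:main} is thus the case $\mathcal{A}=\{-1\}$ of the following statement.

\begin{thm}\label{thm:equi}
There is an absolute constant $C$ such that for $q$, $a$ and $k$ as in Theorem \ref{thm:main}, and for every closed arc $\mathcal{A}$ of the unit circle of length $|\mathcal{A}|\ge0$,
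\[
\left|\#\{\chi\in\X:u_{k}(\chi)\in\mathcal{A}\}-\frac{|\mathcal{A}|}{2\pi}|\X|\right|\le\frac{C}{\sqrt k}\,|\X|.
\]
\end{thm}

\begin{rem}
This suggests an explanation for the constant $2/3$. The two-piece mollifier of \cite{MV} in effect replaces $\Lambda^{(k)}(1/2,\chi)$ by $|1+u_k(\chi)|^2$. For $u$ uniform on the circle, $|1+u|^2$ has first moment $2$ and second moment $6$, so the Cauchy--Schwarz inequality yields $2^2/6$. We shall use many more powers of $u_k(\chi)$.
\end{rem}

Theorem \ref{thm:equi} is trivial for bounded $k$. From now on we therefore assume that $k$ exceeds a large absolute constant. Since $\log q\ge k^5$, the modulus is then large as well.

\subsection{Approximating $I_k(\chi)$ - the saddle point method}\label{sec:saddle}

Put $\ell=\frac12\log(q/\pi)$ and $g(z)=\Gamma\left(\frac{1/2+a+z}{2}\right)$, so that
\[
\Lambda(1/2+z,\chi)=(q/\pi)^{1/4}e^{\ell z}g(z)L(1/2+z,\chi).
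\]
The factor $e^{\ell z}z^{-k}$ has its saddle point at
\[
r=k/\ell.
\]
We have $0<r\le1$, and we use this value of $r$ in \eqref{eq:F}. The substitution $z=rw$ moves the saddle point to $w=1$. Set
\[
K(w)=\frac{k!}{k^{k}}\frac{e^{kw}}{w^{k+1}},\qquad\rho(w)=\frac{g(rw)}{g(r)}.
\]
Expanding the $L$-function in its Dirichlet series, we find that
\begin{equation}\label{eq:IG}
I_{k}(\chi)=\Big(\frac q\pi\Big)^{1/4}\frac{g(r)\ell^{k}}{k!}\,G(\chi),\qquad G(\chi)=\sum_{n\ge1}\frac{\chi(n)}{\sqrt n}V(n),
\end{equation}
where
\begin{equation}\label{eq:V}
V(n)=\frac{1}{2\pi i}\int_{(c)}K(w)\rho(w)n^{-rw}\,dw
\end{equation}
for any $c>0$. Thus $I_k(\chi)$ is a positive multiple of $G(\chi)$, and we may replace $I_k$ by $G$ in \eqref{eq:u}. We let $G(f)$ denote the same series with $f$ in place of $\chi$.

\subsubsection{The tail of the approximation}

Let $G_0$ be the part of $G$ with $n\le q^{3/5}$.

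\begin{lem}\label{lem:tail}
We have $G(\chi)=G_0(\chi)+O(q^{-2})$ and $G(f)=G_0(f)+O(q^{-2})$, uniformly in $\chi$ and $f$.
\end{lem}

\begin{proof}
Take $c=30/r$ in \eqref{eq:V} and return to the variable $z$:
\[
V(n)=\frac{k!}{\ell^{k}g(r)}\cdot\frac{1}{2\pi i}\int_{(30)}\Big(\frac{e^{\ell}}{n}\Big)^{z}g(z)\frac{dz}{z^{k+1}}.
\]
Here $k!\le\ell^k$, $g(r)\gg1$, $e^\ell\le\sqrt q$, and $g$ is integrable on the line. Hence $V(n)\ll(\sqrt q/n)^{30}$, and
\[
\sum_{n>q^{3/5}}\frac{|V(n)|}{\sqrt n}\ll q^{15}\left(q^{3/5}\right)^{-59/2}\ll q^{-2}.\qedhere
\]
\end{proof}

\subsubsection{The main term of the approximation}

\begin{prop}\label{prop:saddle}
We have $\|G(f)/F(1)-1\|_{4}\ll1/k$.
\end{prop}

\begin{proof}
Let $\Phi(w)=\rho(w)F(w)/F(1)$, so that $\Phi(1)=1$. Taking $c=1$ in \eqref{eq:V} and summing over $n$ gives
\[
\frac{G(f)}{F(1)}=\frac{1}{2\pi i}\int_{(1)}K(w)\Phi(w)\,dw.
\]
The formula $\frac1{2\pi i}\int_{(1)}e^{kw}w^{-m-1}dw=k^m/m!$, with $m=k$ and $m=k-1$, shows that
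\[
\frac{1}{2\pi i}\int_{(1)}K(w)\,dw=\frac{1}{2\pi i}\int_{(1)}wK(w)\,dw=1.
\]
So the linear term at the saddle point contributes nothing, and
\begin{equation}\label{eq:second}
\frac{G(f)}{F(1)}-1=\frac{1}{2\pi}\int_{-\infty}^{\infty}K(1+it)\left(\Phi(1+it)-1-it\Phi'(1)\right)dt.
\end{equation}

In the strip $1/2\le\Re w\le3/2$ we have $|\rho(w)|\le g(r\Re w)/g(r)\ll1$. There Lemma \ref{lem:ratio} gives
\[
\|\Phi(w)\|_4\ll(1+|w-1|^2)^{4C_0}.
\]
Cauchy's formula on the circle $|w-1|=1/2$ and Minkowski's inequality now show that $\|\Phi'(1)\|_4\ll1$, and that the Taylor remainder in \eqref{eq:second} has norm $O(t^2)$ for $|t|\le1/4$. For $|t|>1/4$ we bound its three terms separately. Hence for all real $t$,
\[
\|\Phi(1+it)-1-it\Phi'(1)\|_4\ll t^2(1+t^2)^{4C_0}.
\]
By Stirling's formula, $|K(1+it)|\ll\sqrt k\,(1+t^2)^{-(k+1)/2}$. For $k\ge16C_0$, Minkowski's inequality in \eqref{eq:second} therefore yields
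\[
\left\|\frac{G(f)}{F(1)}-1\right\|_{4}\ll\sqrt k\int_{-\infty}^{\infty}\frac{t^{2}\,dt}{(1+t^{2})^{k/4}}\ll\frac1k.\qedhere
\]
\end{proof}

\subsubsection{Short approximations to $F(1)$ and $1/F(1)$}

The polynomial $G_0$ is too long for us to take high powers of it. We now replace $F(1)$ and its reciprocal by much shorter polynomials. Set
\begin{equation}\label{eq:J}
J=\left\lfloor\frac{\sqrt k}{20C_{0}}\right\rfloor,\qquad D=28C_{0}J,\qquad\nu=8C_{0}J+1.
\end{equation}
Since $k$ is large, $J\gg\sqrt k$ and $e^{-J}\ll1/k$. Also $J\le\frac12(\log q)^{1/10}$.

Let $h(x)$ be the probability that $D+U_1+\dots+U_\nu>x$, where the $U_i$ are independent and uniform on $[0,1]$. Then $0\le h\le1$, and $h(x)=0$ for $x\ge D+\nu$. Laplace inversion gives
\begin{equation}\label{eq:h}
h(x)=\frac{1}{2\pi i}\int_{(1)}H(s)e^{-xs}\,ds,\qquad H(s)=\frac{e^{Ds}}{s}\left(\frac{e^{s}-1}{s}\right)^{\nu}.
\end{equation}
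Define
\[
N(\chi)=\sum_{n\ge1}\frac{\chi(n)}{n^{1/2+r}}h(r\log n),\qquad M(\chi)=\sum_{n\ge1}\frac{\mu(n)\chi(n)}{n^{1/2+r}}h(r\log n).
\]
The coefficients of these polynomials have modulus at most $1$, and they vanish for $n>Y:=e^{(D+\nu)/r}$. Since $D+\nu\le37C_0J$ and $1/r\le(\log q)/(2k)$, we have
\begin{equation}\label{eq:Y}
Y^{J}\le q^{37C_{0}J^{2}/(2k)}\le q^{1/20}.
\end{equation}

\begin{prop}\label{prop:short}
We have
\[
\|N(f)/F(1)-1\|_{4J}\le e^{-J}\qquad\text{and}\qquad\|M(f)F(1)-1\|_{4J}\le e^{-J}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:F} and \eqref{eq:h},
\[
N(f)=\frac{1}{2\pi i}\int_{(1)}F(1+s)H(s)\,ds.
\]
In the strip $-1/2\le\Re s\le1$ the function $F(1+s)$ is holomorphic and bounded, and $H(s)$ decays at least as fast as $|s|^{-2}$. The only pole of $H$ is at $s=0$, and it is simple with residue $1$. Moving the line of integration, we obtain
\[
\frac{N(f)}{F(1)}-1=\frac{1}{2\pi i}\int_{(-1/2)}\frac{F(1+s)}{F(1)}H(s)\,ds.
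\]
On the new line $|H(s)|\le e^{-D/2}2^{\nu}|s|^{-\nu-1}$ and $1+|s|^2\le5|s|^2$. By Lemma \ref{lem:ratio}, the $4J$-norm of $F(1+s)/F(1)$ is at most $(5|s|^2)^{4C_0J}$ there. As $\nu+1=8C_0J+2$, Minkowski's inequality gives
\[
\left\|\frac{N(f)}{F(1)}-1\right\|_{4J}\le e^{-D/2}\,2^{\nu}\,5^{4C_{0}J}\cdot\frac{1}{2\pi}\int_{-\infty}^{\infty}\frac{dt}{1/4+t^{2}}=2e^{-14C_{0}J}\,160000^{C_{0}J}.
\]
Since $160000<e^{12}$, this is at most $2e^{-2J}\le e^{-J}$. The second inequality is proved in the same way, with $1/F$ in place of $F$.
\end{proof}

\subsection{The argument of $I_k(\chi)$}\label{sec:arg}

We now return from the random model to the characters. In this section $G$, $M$ and $N$ are evaluated at $\chi$ unless $f$ is displayed.

\begin{lem}\label{lem:transfer}
We have
\[
\Av|GM-1|^{2}\ll k^{-2},\qquad\Av|MN-1|^{2}\ll k^{-2},
\]
and $\Av|MN|^{2j}\ll1$ uniformly for $0\le j\le J$.
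\end{lem}

\begin{proof}
Write
\[
\frac{G(f)}{F(1)}=1+R_G,\qquad\frac{N(f)}{F(1)}=1+R_N,\qquad M(f)F(1)=1+R_M.
\]
Propositions \ref{prop:saddle} and \ref{prop:short} and the Cauchy--Schwarz inequality give
\begin{align*}
\|G(f)M(f)-1\|_{2}&\le\|R_G\|_4+\|R_M\|_4+\|R_G\|_4\|R_M\|_4\ll1/k,\\
\|M(f)N(f)-1\|_{2J}&\le\|R_N\|_{4J}+\|R_M\|_{4J}+\|R_N\|_{4J}\|R_M\|_{4J}\le3e^{-J}.
\end{align*}
In particular $\|(M(f)N(f))^j\|_2^2\le(1+3e^{-J})^{2J}\ll1$ for $j\le J$.

By \eqref{eq:Y}, the polynomials $MN-1$ and $(MN)^j$ have length at most $q^{1/10}$. The second and third claims thus follow from \eqref{eq:transfer}. For the first claim, note that $|M|\le Y\le q^{1/20}$. By Lemma \ref{lem:tail}, replacing $G$ by $G_0$ changes $GM$ by $O(1/q)$, both at $\chi$ and at $f$. The polynomial $G_0M-1$ has length at most $q^{13/20}$, so \eqref{eq:transfer} applies once more.
\end{proof}

Our substitute for $u_k(\chi)$ is
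\[
v(\chi)=(-1)^{k}\varepsilon_{\chi}M\overline{N}.
\]

\begin{lem}\label{lem:point}
For every $\chi\in\X$,
\[
|u_{k}(\chi)-v(\chi)|\le2|GM-1|+|MN-1|.
\]
\end{lem}

\begin{proof}
If $GM=0$, the left side is at most $1+|MN|\le2+|MN-1|$, as required. Otherwise let $\theta=(-1)^k\varepsilon_\chi M/\overline M$, which has modulus $1$. By \eqref{eq:u} and \eqref{eq:IG},
\[
u_{k}(\chi)=\theta\,\frac{\overline{GM}}{GM}\qquad\text{and}\qquad v(\chi)=\theta\,\overline{MN}.
\]
For any complex $y\ne0$ we have $|\overline y/y-1|=2|\sin\arg y|\le2|y-1|$. Hence $|u_k(\chi)-\theta|\le2|GM-1|$, while $|v(\chi)-\theta|=|MN-1|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equi}]
Write $u=u_k(\chi)$ and $v=v(\chi)$, and let $1\le j\le J$. Since $|u|=1$ and $|v|=|MN|$,
\[
|u^{j}-v^{j}|\le j\,|u-v|\max(1,|MN|)^{j-1}.
\]
Lemmas \ref{lem:transfer} and \ref{lem:point} and the Cauchy--Schwarz inequality give
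\begin{equation}\label{eq:uv}
\Av|u^{j}-v^{j}|\le j\left(\Av|u-v|^{2}\right)^{1/2}\left(1+\Av|MN|^{2j-2}\right)^{1/2}\ll\frac jk.
\end{equation}
Next we expand $v^j=(-1)^{jk}\varepsilon_\chi^jM^j\overline N^j$ as a linear combination of the quantities $\varepsilon_\chi^j\chi(m)\overline\chi(n)$. By \eqref{eq:Y}, the moduli of the coefficients add up to at most $Y^{2j}\le q^{1/10}$. Lemma \ref{lem:root} therefore gives $\Av v^j\ll q^{-1/10}$. Together with \eqref{eq:uv}, this shows that
\begin{equation}\label{eq:weyl}
|\Av u^{j}|\ll\frac jk+q^{-1/10}\qquad(1\le j\le J).
\end{equation}
The Erd\H{o}s--Tur\'an inequality \cite[Chapter 1]{Mon}, applied to the points $u_k(\chi)$, states that for every closed arc $\mathcal{A}$,
\[
\left|\frac{\#\{\chi\in\X:u_k(\chi)\in\mathcal{A}\}}{|\X|}-\frac{|\mathcal{A}|}{2\pi}\right|\ll\frac1J+\sum_{j=1}^{J}\frac{|\Av u^{j}|}{j}.
\]
By \eqref{eq:weyl} and \eqref{eq:J}, the right side is
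\[
\ll\frac1J+\frac Jk+q^{-1/10}\log(2J)\ll\frac1{\sqrt k},
\]
where in the last step we used $k\le(\log q)^{1/5}$. This proves Theorem \ref{thm:equi}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
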